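\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\inv}{^{-1}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

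\title[Local isomorphisms of Julia sets are algebraic]{Why are measure class preserving local isomorphisms of Julia sets algebraic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dujardin, Favre and Gauthier gave conditions under which a local holomorphic map relating the maximal entropy measures of two rational maps comes from an algebraic correspondence. We give a short and elementary proof of their theorem, based on an auxiliary polynomial and the Schwarz lemma. It needs neither their assumption on periodic points nor their additional assumption for smooth Julia sets.
\end{abstract}

\maketitle

\section{Introduction}

Two rational maps rarely share their Julia set or their measure of maximal entropy, and a classical line of work explains such coincidences by algebraic relations between the maps \cite{baker-eremenko, beardon, levin, levin-przytycki}. The local version of the question, in which small pieces of two Julia sets are matched by a holomorphic map, was studied by Luo \cite{luo} for polynomials, and then by Dujardin, Favre and Gauthier \cite{dfg} and by Ji and Xie \cite{ji-xie} for rational maps. The purpose of this note is to give a simpler proof of the main theorem of \cite{dfg}.

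Let $J_f$ and $\mu_f$ be the Julia set and the maximal entropy measure of a rational map $f$ of degree $d\geq 2$. We call $f$ \emph{integrable} if it is a Latt\`es map, or is conjugate to $z^{\pm d}$ or, up to sign, to a Chebyshev polynomial. For positive measures, $\mu\asymp_C\nu$ means $C\inv\nu\leq\mu\leq C\nu$, and $\mu\asymp\nu$ means that this holds for some $C\geq 1$. We write $\mu\propto\nu$ when $\mu$ is a positive multiple of $\nu$.

\begin{theo}\label{thm:main}
Let $f_1$ and $f_2$ be rational maps of degrees $d_1,d_2\geq 2$, with $f_1$ non-integrable. Let $U\subset\pu$ be a connected open set meeting $J_{f_1}$, and let $\sigma\colon U\to\pu$ be a holomorphic map such that $\sigma^*\mu_{f_2}\asymp\mu_{f_1}$ on $U$.

Then the graph of $\sigma$ lies in an irreducible algebraic curve $Z\subset\pu\times\pu$ which is preperiodic under $(f_1^a,f_2^b)$ for some integers $a,b\geq 1$. Moreover $d_1^a=d_2^b$, and $\sigma^*\mu_{f_2}\propto\mu_{f_1}$ on $U$.
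\end{theo}

This contains \cite[Theorem 1]{dfg}, where the connectedness of $U$ is tacit and three more assumptions are made:
\begin{enumerate}
\item $f_2$ is non-integrable;
\item $\sigma$ sends some repelling periodic point to a preperiodic point;
\item if $J_{f_1}$ is \emph{smooth} (the sphere, a circle or a segment), then $\sigma^*\mu_{f_2}\propto\mu_{f_1}$.
\end{enumerate}
Ji and Xie \cite{ji-xie} removed (1) and (2) and kept (3). For non-smooth Julia sets they also allow unbounded densities and other invariant measures, which we do not consider. The removal of (3) appears to be new. It settles the smooth case of the problem posed in the introduction of \cite{dfg}.

Both earlier proofs rest on Levin's finiteness theorem for local symmetries \cite{levin}. To pass from finiteness to algebraicity, \cite{dfg} builds an entire curve and applies Ahlfors' theory of covering surfaces, Bishop's compactness theorem and Siu's decomposition of positive currents. In \cite{ji-xie}, ergodic theory provides a conjugacy between horseshoes, which is globalized by Inou's construction \cite{inou}, uniformization, and a theorem of Eremenko \cite{eremenko} on functional equations. The recent work of Bianchi and He \cite{bianchi-he} on joinings globalizes in the same way.

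The proof of Theorem~\ref{thm:main}, given in Section~\ref{sec:proof}, replaces all of this by a count of zeros. When $d_2^m$ is comparable to $d_1^n$, the maps $f_2^m\circ\sigma\circ f_1^{-n}$ range over a finite set, so a positive proportion of the branches of $f_1^{-n}$ yield one and the same map $\tau$. Take a polynomial $P$ of bidegree $(N,N)$ vanishing to order $N^2$ at a point of the graph of $\tau$. Then $P(f_1^n,f_2^m\circ\sigma)$ has at least of the order of $N^2d_1^n$ zeros in a fixed disk, while its size is only $\exp(O(Nd_1^n))$. For large $N$, the Schwarz lemma forces it to vanish.

Under assumption (3), the finiteness needed here follows from Levin's theorem, so Section~\ref{sec:proof} alone reproves the result of \cite{dfg} from the same starting point. In Section~\ref{sec:isolation} we prove the finiteness directly, with no distinction between smooth and non-smooth Julia sets. Apart from textbook material, the only result we quote is Ritt's 1922 description of periodic Poincar\'e functions.

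Several ideas are borrowed. Applying Levin's theorem to maps of the form $f_2^m\circ\sigma\circ f_1^{-n}$ goes back to Levin and Przytycki \cite{levin-przytycki}, and is also done in \cite{dfg, ji-xie}. The normality criterion of \S\ref{subs:normal}, and the plan of finding one graph that is covered with positive frequency, come from \cite{dfg}. Inverse branches are counted as in \cite{lyubich, flm}. The auxiliary polynomial is the standard device of transcendence theory, as in the Schneider--Lang theorem \cite{lang}. In Section~\ref{sec:isolation}, the rescaling that turns small symmetries into translations is Levin's, and the use of local deck transformations of a Poincar\'e function together with Ritt's theorem follows Eremenko and van Strien \cite{eremenko-vanstrien} and Ji and Xie \cite{ji-xie-homoclinic}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation and conventions}
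We abbreviate $J_i=J_{f_i}$ and $\mu_i=\mu_{f_i}$, and write $\dd=D(0,1)$. We use the following standard facts (see \cite{milnor, sibony}). The set $J_f$ is perfect. The repelling periodic points are dense in it, and so is the backward orbit of any of its points. If an open set $V$ meets $J_f$, then $f^M(V)\supset J_f$ for some $M$. The probability measure $\mu_f$ has support $J_f$, satisfies $f^*\mu_f=d\mu_f$, and has continuous local potentials, hence no atoms.

If locally $\mu=dd^cu$ with $u$ continuous and subharmonic, and $\tau$ is holomorphic, then $\tau^*\mu=dd^c(u\circ\tau)$. This measure is zero when $\tau$ is constant, and otherwise
\[\tau^*\mu(A)=\int\#\big(A\cap\tau\inv(y)\big)\,d\mu(y).\]
In particular, pull-back preserves inequalities, and $\mu(\tau(A))\leq\tau^*\mu(A)$. Since $u$ is continuous, $\tau^*\mu$ depends weakly continuously on $\tau$. So \emph{a relation $\tau^*\mu\asymp_C\nu$ passes to locally uniform limits}.

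\subsection{A variant of Levin's theorem}
The next statement is the only place where non-integrability is used. It is proved in Section~\ref{sec:isolation}.

\begin{thm}\label{thm:isolation}
Let $f$ be non-integrable, let $\Omega$ be a connected open set meeting $J_f$, and let $C\geq 1$. Suppose that the holomorphic maps $\tau_n\colon\Omega\to\pu$ satisfy $\tau_n^*\mu_f\asymp_C\mu_f$ and converge locally uniformly to the identity. Then $\tau_n=\id$ for large $n$.
\end{thm}

\subsection{Normality and finiteness}\label{subs:normal}
In the following lemma (compare \cite[Lemma 2.3]{dfg}), $f_1$ and $f_2$ are arbitrary and may coincide.

\begin{lem}\label{lem:normal}
For any open set $\Omega\subset\pu$ and any $C>0$, the holomorphic maps $\tau\colon\Omega\to\pu$ with $\tau^*\mu_2\leq C\mu_1$ form a normal family.
\end{lem}

\begin{proof}
Choose $r>0$ such that every spherical disk of radius $r$ has $\mu_2$-mass less than $1/4$. Each point of $\Omega$ lies in a disk $B\subset\Omega$ with $C\mu_1(B)\leq 1/2$, and then $\mu_2(\tau(B))\leq 1/2$. So the complement of $\tau(B)$ cannot be covered by two disks of radius $r$, and it contains three points at mutual distance at least $r$. The M\"obius maps sending such triples to $(0,1,\infty)$ form a compact set, so Montel's theorem gives normality on $B$.
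\end{proof}

\begin{cor}\label{cor:finite}
Let $f_1$ be non-integrable, let $D$ be a disk meeting $J_1$, and let $C\geq 1$. Then the set $\cF(D,C)$ of holomorphic maps $\tau\colon D\to\pu$ with $\tau^*\mu_2\asymp_C\mu_1$ is finite.
\end{cor}

\begin{proof}
This set is compact by Lemma~\ref{lem:normal}, and it contains no constant map since $\mu_1(D)>0$. Let $\tau_n\to\tau$ in $\cF(D,C)$, and invert $\tau$ near a non-critical point lying in $J_1$. On a small disk about that point, the maps $\rho_n=\tau\inv\circ\tau_n$ tend to the identity and satisfy $\rho_n^*\mu_1\asymp_{C^2}\mu_1$. Theorem~\ref{thm:isolation} gives $\tau_n=\tau$ for large $n$. Hence $\cF(D,C)$ is compact and discrete.
\end{proof}

\begin{rmk}
When $J_f$ is not smooth, or when $\tau_n^*\mu_f\propto\mu_f$, Theorem~\ref{thm:isolation} follows from \cite[Theorem 1]{levin}. This is enough under assumption (3): in the smooth case, add the closed condition $\tau^*\mu_2\propto\mu_1$ to the definition of $\cF(D,C)$, and the rest of this section is unchanged.
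\end{rmk}

\subsection{Counting inverse branches}
By a \emph{branch} of $f^{-n}$ on a disk we mean a holomorphic map $h$ with $f^n\circ h=\id$. It is injective and satisfies $h^*\mu_f=d^{-n}\mu_f$. Distinct branches of $f^{-n}$ on the same disk have disjoint images.

\begin{lem}\label{lem:branches}
Let $f$ have degree $d\geq 2$, and let $V$ be an open set meeting $J_f$. There exist $\e>0$ and a disk $D$ centered at a point $x\in J_f$ such that, for all large $n$, at least $\e d^n$ branches of $f^{-n}$ map $D$ into $V$.
\end{lem}

\begin{proof}
Take an open set $V'\Subset V$ meeting $J_f$ and an integer $M$ with $f^M(V')\supset J_f$. Put $k=M+4$, and let $D_0$ be a disk centered at some $x\in J_f$ and containing no critical value of $f^k$. Let $N_n$ be the number of branches of $f^{-n}$ on $D_0$, so that $N_k=d^k$. Fewer than $2d$ of their images contain a critical value of $f$, and each of the others gives $d$ branches of $f^{-n-1}$. Thus $N_{n+1}\geq d(N_n-2d)$, and for $n\geq k$,
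\[1-d^{-n}N_n\leq\sum_{j\geq k}2d^{1-j}\leq 4d^{1-k}\leq\tfrac12d^{-M}.\]
Count the $d^n$ points of $f^{-n}(x)$ with multiplicity. All but at most $\frac12d^{n-M}$ of them are simple points of the form $h(x)$, with $h$ a branch on $D_0$. At least $d^{n-M}$ of them lie in $V'$, because every point of $f^{-(n-M)}(x)$ belongs to $f^M(V')$. So at least $\frac12d^{n-M}$ branches satisfy $h(x)\in V'$.

Finally $h^*\mu_f\leq\mu_f$, so by Lemma~\ref{lem:normal} the branches of all orders on $D_0$ are equicontinuous at $x$. If $D\subset D_0$ is a small enough disk about $x$, then $h(x)\in V'$ implies $h(D)\subset V$.
\end{proof}

\subsection{Algebraization}
From now on $f_1$, $f_2$ and $\sigma$ are as in Theorem~\ref{thm:main}, with $\sigma^*\mu_2\asymp_c\mu_1$. After conjugating $f_1$ and $f_2$ by M\"obius maps, we may assume that $0\in J_1$, that $\overline\dd\subset U$, and that $\sigma$ has no pole in $\overline\dd$. Lemma~\ref{lem:branches}, applied to $f_1$ and $V=D(0,1/2)$, provides $\e$, $D$ and $x$.

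Define $m_n$ by $d_2^{m_n}\leq d_1^n<d_2^{m_n+1}$. To each branch $h\colon D\to V$ of $f_1^{-n}$ we attach the map
\[\tau_h=f_2^{m_n}\circ\sigma\circ h\colon D\to\pu.\]
We have $\tau_h^*\mu_2=d_2^{m_n}h^*\sigma^*\mu_2\asymp_c d_2^{m_n}d_1^{-n}\mu_1$. Hence \emph{all the maps $\tau_h$ belong to the finite set $\cF=\cF(D,cd_2)$}.

\begin{prop}\label{prop:algebraic}
The graph of $\sigma$ lies in an irreducible algebraic curve $Z$.
\end{prop}

\begin{proof}
Put $\delta=\e/\#\cF$. By the pigeonhole principle there is a map $\tau\in\cF$ such that, for infinitely many $n$,
\begin{equation}\label{eq:pigeonhole}
\text{at least $\delta d_1^n$ branches $h\colon D\to V$ of $f_1^{-n}$ satisfy $\tau_h=\tau$.}
\end{equation}

\noindent{\bf Step 1:} the auxiliary polynomial.

Let $\hat f_i\colon\cc^2\to\cc^2$ be a homogeneous lift of $f_i$. For $z\in\overline\dd$ set
\[X_n(z)=\hat f_1^{\,n}(z,1),\qquad Y_n(z)=\hat f_2^{\,m_n}(\sigma(z),1).\]
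The function $\log\Vert\hat f_i(X)\Vert-d_i\log\norm X$ is bounded on $\cc^2\setminus\set0$, and $d_2^{m_n}\leq d_1^n$. So there is a constant $K$ such that for all $n$,
\begin{equation}\label{eq:growth}
e^{-Kd_1^n}\leq\norm{X_n}\cdot\norm{Y_n}\leq e^{Kd_1^n}\quad\text{on }\overline\dd.
\end{equation}
Fix an integer $N$ so large that $\theta:=(4/5)^{\delta N^2}e^{2KN}<1$.

For a bihomogeneous polynomial $P$ of bidegree $(N,N)$ on $\cc^2\times\cc^2$, the quotient $\abs{P(X,Y)}/(\norm X\norm Y)^N$ defines a continuous function $[P]$ on $\pu\times\pu$. These polynomials form a space of dimension $(N+1)^2$. The requirement
\begin{equation}\label{eq:order}
[P](z,\tau(z))=O\big(\dist(z,x)^{N^2}\big)\quad\text{as }z\to x
\end{equation}
amounts to $N^2$ linear conditions on $P$, as one sees by lifting $z$ and $\tau(z)$ holomorphically to $\cc^2$ near $x$. We fix $P\neq 0$ satisfying \eqref{eq:order}, scaled so that $[P]\leq 1$.

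\medskip
\noindent{\bf Step 2:} the Schwarz lemma.

Let $n$ satisfy \eqref{eq:pigeonhole}, and consider the holomorphic function $\Phi_n=P(X_n,Y_n)$ on $\dd$. By \eqref{eq:growth} we have $\abs{\Phi_n}\leq e^{KNd_1^n}$. If $\tau_h=\tau$, then for $z\in D$,
\begin{equation}\label{eq:transport}
\abs{\Phi_n(h(z))}=[P](z,\tau(z))\cdot\big(\norm{X_n(h(z))}\cdot\norm{Y_n(h(z))}\big)^N.
\end{equation}
So $\Phi_n$ vanishes to order at least $N^2$ at each of the distinct points $h(x)$. This gives at least $\delta N^2d_1^n$ zeros in $V$, counted with multiplicity. For $\zeta,w\in V$, the Blaschke factor $(\zeta-w)/(1-\bar w\zeta)$ has modulus at most $4/5$. Dividing $\Phi_n$ by the factors attached to these zeros and applying the maximum principle, we get
\[\abs{\Phi_n}\leq(4/5)^{\delta N^2d_1^n}e^{KNd_1^n}\quad\text{on }V.\]
Inserting this and \eqref{eq:growth} into \eqref{eq:transport} yields
\[[P](z,\tau(z))\leq\theta^{d_1^n}\quad\text{for all }z\in D.\]
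The left-hand side does not depend on $n$, so it is zero.

Now fix one pair $(n,h)$ with $\tau_h=\tau$. By \eqref{eq:transport}, the non-zero bihomogeneous polynomial $P(\hat f_1^{\,n},\hat f_2^{\,m_n})$ vanishes on the graph of $\sigma$ over $h(D)$. Since $U$ is connected, one of its irreducible factors vanishes on the whole graph.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
For large $n$, the irreducible curve $Z_n=(f_1^n,f_2^{m_n})(Z)$ contains the graph of some $\tau_h\in\cF$, and is determined by this graph. So the sequence $(Z_n)$ takes finitely many values. We can therefore find $n<n'$ with $Z_n=Z_{n'}$ and $m_n<m_{n'}$. Put $a=n'-n$, $b=m_{n'}-m_n$ and $F=(f_1^a,f_2^b)$, so that $F(Z_n)=Z_n$. For large $k$ we have $F^k(Z)=H(Z_n)$, where $H=(f_1^{ka-n},f_2^{kb-m_n})$ commutes with $F$. Hence $F^k(Z)$ is $F$-invariant, and $Z$ is preperiodic.

The last two assertions follow by a standard argument, as in \cite{dfg}. Let $S$ be the normalization of $Z_n$. The projections $\pi_1,\pi_2\colon S\to\pu$ are non-constant, and $F$ lifts to a map $g\colon S\to S$ with $\pi_1\circ g=f_1^a\circ\pi_1$ and $\pi_2\circ g=f_2^b\circ\pi_2$. Taking degrees gives $d_1^a=\deg g=d_2^b$.

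The probability measures $\nu_i=\pi_i^*\mu_i/\deg\pi_i$ have continuous potentials and satisfy $g^*\nu_i=d_1^a\nu_i$. Write $\nu_1-\nu_2=dd^cu$ with $u$ continuous on $S$. Then $u\circ g-d_1^au$ is harmonic, hence constant. As $u\circ g$ and $u$ have the same oscillation, $u$ is constant and $\nu_1=\nu_2$. Pull this equality back by the lift $U\to S$ of the map $(f_1^n,f_2^{m_n}\circ\sigma)$. We obtain
\[\frac{d_1^n}{\deg\pi_1}\,\mu_1=\frac{d_2^{m_n}}{\deg\pi_2}\,\sigma^*\mu_2\quad\text{on }U,\]
which finishes the proof. \qed

\section{Local symmetries close to the identity}\label{sec:isolation}

We now prove Theorem~\ref{thm:isolation}. Throughout, $f$ is non-integrable, $J=J_f$ and $\mu=\mu_f$.

\subsection{Poincar\'e functions}
Call a repelling periodic point \emph{regular} if it is not a critical value of any iterate of $f$. A critical orbit contains at most one cycle, so regular points are dense in $J$. Fix a regular point $p$. Passing to an iterate changes neither $\mu$ nor non-integrability (integrable maps are those with parabolic orbifold \cite{douady-hubbard}), so we assume $f(p)=p$. Let $d=\deg f$, and let $\la$ be the multiplier of $p$. The Poincar\'e function is a holomorphic map $\psi\colon\cc\to\pu$ with
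\[\psi(0)=p,\qquad\psi'(0)\neq 0,\qquad\psi(\la z)=f(\psi(z)).\]

\begin{thm}[Ritt \cite{ritt}; see also {\cite[Lemma 2]{eremenko-vanstrien}}]\label{thm:ritt}
A rational map whose Poincar\'e function at a repelling fixed point has a non-zero period is integrable.
\end{thm}

The measure $\nu=\psi^*\mu$ has support $\tJ=\psi\inv(J)$ and satisfies $\nu(\la A)=d\,\nu(A)$. Let $\cS_C$ be the class of holomorphic functions $\phi$, defined on open subsets of $\cc$, such that $\phi^*\nu\asymp_C\nu$ on their domain. It is stable under locally uniform limits and under conjugation by $z\mapsto\la^{\pm1}z$. Set $T_t(z)=z+t$ and
\[G_C=\set{t\in\cc:\ T_t\in\cS_C\text{ on all of }\cc}.\]
This is a closed set, and the definition gives
\begin{equation}\label{eq:G}
\la G_C=G_C=-G_C,\qquad G_C+G_C\subset G_{C^2},\qquad G_C\subset\tJ+G_C\subset\tJ.
\end{equation}

\begin{lem}\label{lem:zoom}
Let $\phi_n\in\cS_C$ converge uniformly to $\phi$ on a disk about $0$. If $k_n\to\infty$ and $\la^{k_n}\phi_n(0)\to t$, then $z\mapsto t+\phi'(0)z$ belongs to $\cS_C$ on all of $\cc$.
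\end{lem}

\begin{proof}
By the Cauchy estimates, $\la^{k_n}\phi_n(\la^{-k_n}z)=\la^{k_n}\phi_n(0)+\phi_n'(0)z+O(\abs\la^{-k_n})$ uniformly on compact subsets of $\cc$.
\end{proof}

\begin{lem}\label{lem:recurrence}
Let $E\subset\cc$ be closed with $\la E=E$. If $\alpha\in\cc^*$ and $\alpha E\subset E$, then $\alpha E=E$.
\end{lem}

\begin{proof}
The group $\cc^*/\la^\zz$ is compact, so $\alpha\inv$ is a limit of numbers $\alpha^k\la^l$ with $k\geq 0$ and $l\in\zz$. Hence $\alpha\inv E\subset E$.
\end{proof}

Let $W=\psi\inv(p)$. The set $\bigcup_{n\geq 0}\la^{-n}W$ is the preimage under $\psi$ of the backward orbit of $p$, so it is a dense subset of $\tJ$. In particular $W\neq\set0$. Since $p$ is regular and $\psi(z)=f^n(\psi(\la^{-n}z))$ for all $n$, no point of $W$ is critical for $\psi$. So for each $w\in W$ there is a univalent function $\gamma_w$ on a disk $\Delta_w$ about $0$, unique as a germ, such that
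\[\gamma_w(0)=w,\qquad\psi\circ\gamma_w=\psi.\]
It preserves $\nu$ and $\tJ$. Suppose that $v,w\in W$, $n\geq 0$ and $\la^{-n}v\in\Delta_w$. The functional equation shows that the germ $\la^n\gamma_w(\la^{-n}\gamma_v)$ also leaves $\psi$ invariant. Thus there is $u\in W$ with
\begin{equation}\label{eq:chain}
\gamma_u(z)=\la^n\gamma_w\big(\la^{-n}\gamma_v(z)\big)\text{ near $0$, and so}\quad\gamma_u'(0)=\gamma_w'(\la^{-n}v)\,\gamma_v'(0).
\end{equation}

\subsection{Ruling out translations}

\begin{prop}\label{prop:translations}
For every $C\geq 1$ we have $G_C=\set0$.
\end{prop}

\begin{proof}
Assume that $G_C\neq\set0$.

\medskip
\noindent{\bf Step 1:} $\gamma_w''(0)\neq 0$ for some $w\in W$.

Suppose not, and take $v\in W\setminus\set0$. Differentiating the first identity of \eqref{eq:chain} twice, with $w=v$, gives $\gamma_v''(\la^{-n}v)=0$ for all large $n$. Hence $\gamma_v(z)=v+\alpha z$ for some $\alpha\neq 0$, and $\psi(v+\alpha z)=\psi(z)$ on $\cc$. Applying $f$ and replacing $z$ by $z/\la$, we also get $\psi(\la v+\alpha z)=\psi(z)$. So $(\la-1)v$ is a period of $\psi$, which contradicts Theorem~\ref{thm:ritt}.

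\medskip
\noindent{\bf Step 2:} $G_{C^2}=\tJ$.

Let $t\in G_C$ and $u\in W$. The maps $\phi_n=\gamma_u\inv\circ T_{\la^{-n}t}\circ\gamma_u$ belong to $\cS_C$ and tend to the identity near $0$, and $\la^n\phi_n(0)\to t/\gamma_u'(0)$. Lemma~\ref{lem:zoom} gives $t/\gamma_u'(0)\in G_C$. By Lemma~\ref{lem:recurrence}, $\gamma_u'(0)G_C=G_C$ for every $u\in W$. By \eqref{eq:chain}, it follows that $\gamma_w'(\la^{-n}v)G_C=G_C$ for $v,w\in W$ and large $n$.

Now fix $w$ as in Step 1 and $t\in G_C\setminus\set0$. For every $v\in W$, \eqref{eq:G} shows that
\[\gamma_w''(0)\,t\,v=\lim_{n\to\infty}\la^n\big(\gamma_w'(\la^{-n}v)\,t-\gamma_w'(0)\,t\big)\in G_{C^2}.\]
Put $\kappa=\gamma_w''(0)t\neq 0$. Since $\bigcup\la^{-n}W$ is dense in $\tJ$, we obtain $\kappa\tJ\subset G_{C^2}\subset\tJ$. By Lemma~\ref{lem:recurrence}, both inclusions are equalities.

\medskip
\noindent{\bf Step 3:} every $\gamma_w$ is affine.

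Let $w\in W$. By Step 2 we have $-w\in G_{C^2}$, so $\gamma_w-w\in\cS_{C^2}$. Lemma~\ref{lem:zoom}, applied to a constant sequence, shows that $z\mapsto\gamma_w'(0)z$ belongs to $\cS_{C^2}$. Therefore
\[C^{-2}\nu(\dd)\leq\nu\big(\gamma_w'(0)\dd\big)\leq C^2\nu(\dd).\]
Since $\nu(\la^k\dd)=d^k\nu(\dd)$ for $k\in\zz$, the number $L=\sup_{w\in W}\big|\log\abs{\gamma_w'(0)}\big|$ is finite. Taking $v=w$ and $n\to\infty$ in \eqref{eq:chain} gives $2L\leq L$, so $L=0$. Then \eqref{eq:chain} and the density of $\bigcup\la^{-n}W$ show that $\abs{\gamma_w'}=1$ on $\tJ\cap\Delta_w$.

By Step 2 and \eqref{eq:G}, $\tJ$ is a non-zero closed additive subgroup of $\cc$ with $\la\tJ=\tJ$. So it is either $\cc$ or a real line. In the first case $\gamma_w'$ has constant modulus. In the second, $\gamma_w$ preserves the line, so $\gamma_w'$ is real on it, hence equal to $\pm1$ there. In both cases $\gamma_w'$ is constant, and this contradicts Step 1.
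\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:isolation}}
Let $(\tau_n)$ be as in the theorem, and let $p\in\Omega$ be a regular point, with $\psi$ and $\la$ as above. Choose a disk $\Delta$ about $0$ such that $\psi$ maps $2\Delta$ injectively into $\Omega$. For large $n$, the maps $\phi_n=\psi\inv\circ\tau_n\circ\psi$ are defined on $\Delta$ and belong to $\cS_C$, and they converge uniformly to the identity.

Suppose that $\phi_n(0)\neq 0$ for infinitely many $n$. For these $n$, choose $k_n$ with $1\leq\abs{\la^{k_n}\phi_n(0)}<\abs\la$. After extracting a subsequence, Lemma~\ref{lem:zoom} produces a non-zero element of $G_C$, contrary to Proposition~\ref{prop:translations}. We have shown:
\begin{equation}\label{eq:fix}
\parbox{0.85\textwidth}{\emph{for any sequence $(\tau_n)$ as in Theorem~\ref{thm:isolation} and any regular point $p$ in its domain, $\tau_n(p)=p$ for large $n$.}}
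\end{equation}
In particular $\phi_n(0)=0$ for large $n$. By the Schwarz lemma, $\abs{\phi_n(z)-z}\leq\e_n\abs z$ on $\Delta$, with $\e_n\to 0$.

Assume finally that $\tau_n\neq\id$ for infinitely many $n$, and keep only these. Take a second regular point $q=\psi(\zeta)$, with $\zeta\in\Delta\setminus\set0$. The fixed points of $\phi_n$ do not accumulate at $0$, so there is $l_n\geq 0$ such that $\phi_n$ moves $\la^{-l_n}\zeta$. The maps $\chi_n(z)=\la^{l_n}\phi_n(\la^{-l_n}z)$ belong to $\cS_C$, move $\zeta$, and still satisfy $\abs{\chi_n(z)-z}\leq\e_n\abs z$ on $\Delta$. Hence the maps $\psi\circ\chi_n\circ\psi\inv$ satisfy the assumptions of Theorem~\ref{thm:isolation} on $\psi(\Delta)$, and for large $n$ they move $q$. This contradicts \eqref{eq:fix}. \qed

\end{document}
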